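\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}
\def\N{\mathbb N}
\def\F{\mathcal F}
\def\G{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short Proofs on Topological Minor-Universal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krill and Lehner showed independently that no countable planar graph contains all countable planar graphs as topological minors. We give a proof in under a page which does not rely on Pach's theorem for subgraphs, and which uses nothing about the host graph except that it is countable and has no subdivision of $K_{3,3}$. We also give a shorter, self-contained proof of Krill's characterisation of the subdivided stars $T$ for which a topological minor-universal $T$-free graph exists.
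\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are simple and countable. A member of a class $\G$ of graphs is \emph{topological minor-universal} in $\G$ if it contains a subdivision of each member of $\G$. Subgraph-universal and minor-universal graphs are defined analogously.

Among the planar graphs there is no subgraph-universal one, by a theorem of Pach \cite{pach}, but Diestel and K\"uhn \cite{diestelkuhn} constructed a minor-universal one. Their question about the relation in between was settled by Krill and by Lehner:

\begin{theorem}[\cite{krill,lehner}]\label{planar}
No planar graph contains every planar graph as a topological minor.
\end{theorem}

Krill's proof is a short and general reduction to the subgraph relation, after which the work is done by Pach's theorem. Lehner's proof is longer and gives more. Extending a result of Huynh, Mohar, \v{S}\'amal, Thomassen and Wood \cite{huynh}, he finds an infinite clique minor and subdivisions of all finite cliques in any graph containing all planar graphs as topological minors. We do not reprove that stronger statement.

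In Section \ref{section-planar} we prove Theorem \ref{planar} directly, and so obtain Pach's theorem as well. The idea is to use two vertices dominating a ray. As three vertices of a planar graph have at most two common neighbours, an embedding of this graph is determined by the images of four vertices. This pins down infinitely many triangles, and each of them can be filled in two incompatible ways.

Two ingredients are borrowed. Replacing edges by infinitely many parallel paths is an idea of both \cite{krill} and \cite{lehner}, and the graph $\Gamma^*$ below is Krill's. Applying the pigeonhole principle to uncountably many embeddings is the standard method in this area. For Pach's argument we rely on the account in \cite{lehner}, according to which it works with locally finite graphs, unlike ours.

Sections \ref{section-pos} and \ref{section-neg} treat the other principal result of \cite{krill}. They are independent of Section \ref{section-planar}.

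\begin{theorem}[\cite{krill}]\label{star}
For a finite subdivided star $T$, a topological minor-universal $T$-free graph exists if and only if $T$ has at most two legs of length greater than $1$.
\end{theorem}

For existence, Krill analyses the block tree of a $T$-free graph and attaches pieces to a coloured universal graph of bounded degree. We replace this by one observation: the middle edge of a long path can be exchanged for two rays without creating $T$. For non-existence we keep the two gadgets of \cite{krill}, which build on ideas of Cherlin and Shelah \cite{cherlinshelah}. Instead of examining how two embeddings can overlap, we read off the arrangement of the gadgets from the cutvertices of the host graph.

\section{Preliminaries}

Our terminology is that of \cite{diestel}, and $0\in\N$. An \emph{embedding} is an injective map between vertex sets that sends edges to edges. We write $G\unlhd H$ if $H$ has a subgraph isomorphic to a subdivision of $G$. A graph is \emph{$T$-free} if it has no subgraph isomorphic to $T$. Paths are \emph{independent} if none contains an inner vertex of another.

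A \emph{subdivided star} consists of paths, its \emph{legs}, which start at a common \emph{centre} and are otherwise disjoint. A leg is \emph{short} if it has length $1$ and \emph{long} if it has length at least $2$.

We quote only classical facts: Menger's theorem, the non-planarity of $K_{3,3}$, and the fact that a countable graph is planar if all its finite subgraphs are \cite{diracschuster}.

\section{Planar Graphs}\label{section-planar}

Since planar graphs contain no subdivision of $K_{3,3}$, the following implies Theorem~\ref{planar}.

\begin{theorem}
If $G\unlhd\Gamma$ for every planar graph $G$, then $K_{3,3}\unlhd\Gamma$.
\end{theorem}

\begin{proof}
Let $\Gamma^*$ be the graph on $V(\Gamma)$ in which two vertices are adjacent if $\Gamma$ has infinitely many independent paths between them. It suffices to show that $K_{3,3}\unlhd\Gamma^*$, because the edges of a finite subgraph of $\Gamma^*$ can be replaced, one at a time, by paths of $\Gamma$ whose inner vertices are not yet in use. So suppose that $K_{3,3}\not\unlhd\Gamma^*$.

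Every planar graph $G$ has an embedding in $\Gamma^*$. Indeed, replacing each edge of $G$ by infinitely many independent paths of length $2$ preserves planarity, and a subdivision of the resulting graph in $\Gamma$ gives such an embedding.

Take a ray $v_0v_1v_2\ldots$ and two further vertices $a,b$, joined to each other and to every $v_i$. Draw this graph so that each triangle $\Delta_i:=\{a,v_i,v_{i+1}\}$ bounds a face (Figure~\ref{fig}). For $A\subseteq\N$, obtain a planar graph $G_A$ by inserting into the face of $\Delta_i$
\begin{itemize}
\item a vertex $x_i$ joined to all of $\Delta_i$, if $i\in A$;
\item a triangle $Y_i$ that forms an octahedron with $\Delta_i$, if $i\notin A$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,v/.style={circle,fill=black,inner sep=1.4pt}]
\node[v,label=above:$a$] (a) at (2.5,3) {};
\node[v,label=below:$b$] (b) at (2.5,-1.5) {};
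\node[v,label=left:$v_0$] (v0) at (0,0) {};
\node[v,label=below left:$v_1$] (v1) at (2.5,0) {};
\node[v,label=below:$v_2$] (v2) at (5,0) {};
\node[v,label=below:$v_3$] (v3) at (7.5,0) {};
\draw[->] (v0)--(v1)--(v2)--(v3)--(8.7,0);
\foreach \i in {0,1,2,3} {\draw (a)--(v\i)--(b);}
\draw (a) .. controls (-2.4,2.5) and (-2.4,-1.5) .. (b);
\node[v,label=right:$x_0$] (x) at (1.6,1) {};
\draw (a)--(x)--(v0) (x)--(v1);
\node[v] (y1) at (2.92,1.25) {};
\node[v] (y2) at (3.54,0.5) {};
\node[v] (y3) at (3.54,1.25) {};
\draw[very thick] (y1)--(y2)--(y3)--(y1);
\draw (a)--(y1)--(v1)--(y2)--(v2)--(y3)--(a);
\end{tikzpicture}
\caption{The first two insertions when $0\in A$ and $1\notin A$. The triangle $Y_1$ is bold.}
\label{fig}
\end{figure}

There are uncountably many sets $A$ but only countably many quadruples of vertices of $\Gamma^*$. Hence, for some $A\neq B$, there are embeddings $f$ of $G_A$ and $g$ of $G_B$ in $\Gamma^*$ that agree on $a,b,v_0,v_1$. They then agree on every $v_i$. For if they first differed at $v_{i+1}$, then
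\[
f(v_{i-1}),\ f(v_{i+1}),\ g(v_{i+1})
\]
would be three distinct common neighbours of $f(a),f(b),f(v_i)$, giving a $K_{3,3}$.

By symmetry we may pick $i\in A\setminus B$. Let $\Delta:=f(\Delta_i)=g(\Delta_i)$. The triangle $g(Y_i)$ has an edge $yz$ that avoids $f(x_i)$. As $f$ and $g$ are injective and $f(b)=g(b)$, the vertices $f(b),f(x_i),y,z$ are distinct and lie outside $\Delta$. Both $f(b)$ and $f(x_i)$ are adjacent to all of $\Delta$. The vertex $y$ is adjacent to two vertices of $\Delta$ and reaches the third through $z$. Thus $K_{3,3}\unlhd\Gamma^*$, a contradiction.
\end{proof}

\section{Subdivided Stars -- Existence}\label{section-pos}

\begin{theorem}\label{positive}
If $T$ has at most two long legs, then a topological minor-universal $T$-free graph exists.
\end{theorem}

We start with graphs that have no long paths. In the next lemma graphs carry vertex colours, not necessarily proper, and isomorphisms preserve them. Call $H$ an \emph{$s$-envelope} of $G$ if $G$ is isomorphic to an induced subgraph of $H$, and every induced subgraph of $H$ on at most $s$ vertices is isomorphic to an induced subgraph of $G$. The lemma and its proof are essentially due to Cherlin and Tallgren \cite{cherlintallgren}; see also \cite{kmp} and the presentation in \cite{krillwheel}.

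\begin{lemma}\label{envelope}
For all $n,s\geq1$ and every finite set $C$ of colours, there is a finite set $\F$ of $C$-coloured graphs which contains an $s$-envelope of every $C$-coloured graph without a path on $n$ vertices.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $C$ at once. For $n=1$ only the empty graph occurs. Let $n>1$ and let $G$ have no path on $n$ vertices.

First let $G$ be connected. Choose a longest path $P$ and number its vertices. Any two longest paths of a connected graph meet, so $G-P$ has no path on $n-1$ vertices. Add to the colour of each vertex of $G-P$ the set of numbers of its neighbours on $P$. Replace the recoloured graph $G-P$ by the $s$-envelope given by induction. Then put $G[P]$ back, joined as the new colours prescribe, and return to the old colours. This gives an $s$-envelope of $G$ from a finite list.

For arbitrary $G$, replace each component by its envelope from this list. Whenever a member of the list is used at least $s$ times, use it infinitely often. Since $s$ vertices meet at most $s$ of the copies, the result is an $s$-envelope of $G$. There are only finitely many possible results.
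\end{proof}

If $T$ is a path, take $n=s=|T|$ and a single colour. Envelopes of $T$-free graphs are $T$-free, so the disjoint union of the $T$-free members of $\F$ proves Theorem \ref{positive} in this case. From now on let $T$ have $k\geq3$ legs, at most two of them long. Let $q$ be the greatest length of a leg, and put
\[
\ell:=kq,\qquad m:=2\ell(\ell+1).
\]
We shall twice use the following fact.
\begin{itemize}
\item[$(*)$] If a path on at least $st$ vertices starts in a set $S$ with $|S|\leq s$, then it has a subpath on $t$ vertices which starts in $S$ and otherwise avoids $S$.
\end{itemize}
To see this, break the path just before each vertex of $S$ and take a longest piece.

\begin{lemma}\label{middle}
In a $T$-free graph, the middle vertex $v$ of a path $P$ of length $2\ell$ has degree less than $k$.
\end{lemma}

\begin{proof}
Otherwise choose a set $S$ of $k$ neighbours of $v$ that includes its two neighbours along $P$. By $(*)$, each component of $P-v$ has a subpath on $q$ vertices meeting $S$ exactly in its first vertex. These give two legs of length $q$ at $v$, and the other $k-2$ vertices of $S$ give short legs. So the graph contains $T$.
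\end{proof}

Call an edge \emph{central} if it is the middle edge of a path on $2m$ vertices. To \emph{cut} an edge $xy$ is to delete it and attach two new disjoint rays, one starting at $x$ and one at $y$.

\begin{lemma}\label{cut}
Cutting all central edges of a $T$-free graph $G$ gives a $T$-free graph.
\end{lemma}

\begin{proof}
A copy of $T$ meets only finitely many new rays, so it is enough to cut finitely many central edges. Cutting one of them leaves the others central, since a path through the deleted edge can follow a new ray instead. So it is enough to cut a single central edge $xy$. Let $P_x,P_y$ be disjoint paths in $G$ on $m$ vertices each, starting at $x$ and $y$.

Suppose that cutting $xy$ creates a copy of $T$ with centre $v$. Then $v\in V(G)$ and $d_G(v)\geq k$. By Lemma \ref{middle}, $v$ is not the middle vertex of a path of length $2\ell$ in $G$. In particular $v\notin\{x,y\}$.

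Assume first that a cycle $Z$ of $G$ contains both $v$ and the edge $xy$. Then $|Z|\leq2\ell$ by the above. By $(*)$, the paths $P_x$ and $P_y$ have subpaths of length $\ell$ that meet $Z$ exactly in their first vertices. Joining these two vertices by an arc of $Z$ through $v$ gives a path with at least $\ell$ edges on each side of $v$, a contradiction.

So there is no such cycle. Some leg of our copy of $T$ enters a new ray, and hence contains a $v$--$\{x,y\}$ path of $G$. By Menger's theorem, some vertex $z\neq v$ of this leg lies on every $v$--$\{x,y\}$ path in $G$. Let $D$ be the component of $G-z$ containing $v$. Then $x,y\notin D$, so $D$ contains all other legs, as well as the part of this leg before $z$.

One of $P_x,P_y$ avoids $z$ and therefore avoids $D$. Consequently the component of $G-D$ containing $z$ has a path of length $2q$, and so it has a path of length $q$ starting at $z$. Continuing the leg from $z$ along this path gives a copy of $T$ in $G$, a contradiction.
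\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We use two colours, \emph{marked} and \emph{unmarked}. For a graph $H$ coloured in this way, let $H^+$ arise by attaching a new ray at each marked vertex. Take $\F$ from Lemma~\ref{envelope} with $n=2m+2$ and $s=|T|$. Let $W$ be the disjoint union of those $H\in\F$ for which $H^+$ is $T$-free. Then $W^+$ is $T$-free.

Given a $T$-free graph $G$, form $M$ by replacing each central edge $xy$ with two pendant edges $xx'$ and $yy'$, where $x'$ and $y'$ are new vertices. Mark exactly the new vertices. By Lemma \ref{cut}, $M^+$ is $T$-free. The unmarked part of $M$ has no path on $2m$ vertices, as its middle edge would be central in $G$. So $M$ has no path on $2m+2$ vertices, and it has an $s$-envelope $H\in\F$.

A copy of $T$ in $H^+$ would lie in $H[X]^+$ for some set $X$ of at most $s$ vertices, and would therefore give a copy in $M^+$. Hence $H^+$ is $T$-free, and we may regard $M$ as a subgraph of $W$ with the same marks. It remains to restore the central edges.

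\smallskip
\noindent\emph{Case $k\geq4$.} Obtain $\Gamma$ from $W^+$ by adding an edge between every two of the attached rays. Choose these edges pairwise disjoint, with all their ends at distance more than $q$ from $W$. (A similar system of rays is used in \cite[Section 4]{krill}.) Vertices outside $W$ have degree at most $3$. So a copy of $T$ in $\Gamma$ would have its centre in $W$, and could not reach an added edge. Thus $\Gamma$ is $T$-free.

Route each central edge $xy$ of $G$ through $x'$, the ray at $x'$, the added edge to the ray at $y'$, that ray, and $y'$. Different central edges use different rays, so $G\unlhd\Gamma$.

\smallskip
\noindent\emph{Case $k=3$.} Let $\Gamma$ be the disjoint union of infinitely many copies of each of the following graphs:
\begin{itemize}
\item $W^+$, the double ray, and every cycle;
\item for all marked $u,w\in V(W)$ and all $j>q$, two disjoint copies of $W$ together with a new path of length $j$ from $u$ in the first copy to $w$ in the second.
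\end{itemize}
A copy of $T$ in $\Gamma$ would have its centre in one copy of $W$ and could not reach another, so it would give a copy in $W^+$. Thus $\Gamma$ is $T$-free.

To show $G\unlhd\Gamma$ we may assume that $G$ is connected. If $G$ has no central edge, then $G=M\subseteq W$. Otherwise every component of $M$ has a marked vertex. A path between two marked vertices extends to a double ray in $M^+$, on which all degrees are $2$ by Lemma \ref{middle}. So each component of $M$ either is a path with marked ends or has exactly one marked vertex.

It follows that $G$ is a cycle, a double ray, a graph $K^+$ for a component $K$ of the second kind, or two components of the second kind with their pendant marked edges replaced by one connecting path. In each case a graph on our list contains a subdivision of $G$.
\end{proof}

\section{Subdivided Stars -- Non-Existence}\label{section-neg}

\begin{theorem}\label{negative}
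If $T$ has at least three long legs, then no topological minor-universal $T$-free graph exists.
\end{theorem}

\begin{proof}
Let $T$ have $n\geq3$ long legs, the shortest of length $p\geq2$. Let $U$ be the $(n-1)$-regular tree, whose vertices we call \emph{nodes}, and fix a ray $u_0u_1\ldots$ in $U$. For $A\subseteq\N$, obtain $G_A$ by replacing each edge of $U$ with a \emph{link} between its ends:
\begin{itemize}
\item for $i\in A$, the edge $u_{2i}u_{2i+1}$ becomes a \emph{thin} link, a new clique on $p$ vertices all joined to both ends;
\item every other edge becomes a \emph{thick} link, made of infinitely many independent paths of length $p$.
\end{itemize}
These are the gadgets of \cite[Section 5]{krill}. All links are $2$-connected. Every node is an end of a thick link, and so has infinite degree.

\smallskip
\noindent\textit{Claim 1:} $G_A$ is $T$-free.
\smallskip

The centre of a copy of $T$ has degree at least $3$, so it is a node or a clique vertex of a thin link. In the latter case each long leg, having more than $p$ vertices, contains an end of that link. This is impossible for three legs.

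If the centre is a node $u$, then two long legs start in the same link $L$. One of them misses the other end $w$ of $L$ and so stays in $L-w$. If $L$ is thick, this leg has length less than $p$. If $L$ is thin, it uses the entire clique, so the other leg cannot start in $L$. This proves Claim 1.

\smallskip
Now let $\Gamma$ be $T$-free and let $G\subseteq\Gamma$ be a subdivision of $G_A$. We carry over the names of nodes and links to $G$. The \emph{branches} at a node $u$ are the $n-1$ components of $G-u$; each contains a ray. For every link $L$ with end $u$ we have:
\begin{itemize}
\item[$(\dagger)$] There is no pair of a path $P\subseteq L$ of length at least $p$ and a ray $R\subseteq\Gamma$, both starting at $u$ and otherwise disjoint, such that $R$ avoids the $n-2$ branches at $u$ that miss $L$.
\end{itemize}
Otherwise $P$, $R$ and rays from $u$ into those branches would supply the long legs of $T$. The short legs could then be added because $u$ has infinite degree.

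\smallskip
\noindent\textit{Claim 2:} (a) No ray of $\Gamma$ meets $G$ exactly in its first vertex. (b) Different branches at a node $v$ lie in different components of $\Gamma-v$.
\smallskip

Let $L$ be a link with ends $u,w$ and let $x\in L-w$. Then $L$ contains a $u$--$x$ path $P'$ and a $u$--$w$ path $P$ of length at least $p$ that meet only in $u$. This is clear if $x=u$ or $L$ is thick. Otherwise $x$ lies on a subdivided edge at a clique vertex $c$, and we can choose $c$ so that $P'$ meets no other clique vertex. Let $P$ run through the remaining $p-1$ clique vertices.

If a ray as in (a) starts at $x$, choose $L,u,w$ with $x\in L-w$. Then $P$, and $P'$ followed by this ray, contradict $(\dagger)$.

If (b) fails, then $\Gamma-v$ has a path $Q$ with no inner vertex in $G$ whose ends $x,y$ lie in different branches at $v$. Choose $L,u,w$ with $x\in L-w$ so that $w$ is the end of $L$ closer to $v$ in $U$, possibly $w=v$. The branch at $v$ containing $x$ includes $L-v$ and all branches at $u$ that miss $L$. Let $R$ consist of $P'$, then $Q$, and then a ray from $y$ inside the branch at $v$ containing $y$. Again $P$ and $R$ contradict $(\dagger)$. This proves Claim 2.

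\smallskip
\noindent\textit{Claim 3:} The set $A$ is determined by $\Gamma$ and the vertex $u_0\in V(\Gamma)$.
\smallskip

Let $C$ be the component of $\Gamma$ containing $u_0$. A vertex $z\in C$ is a node if and only if at least two components of $C-z$ contain rays. Nodes have this property by Claim 2(b). If $z$ is not a node, then $G-z$ is connected, so one of two such components would contain a ray disjoint from $G$. A path in $C$ from $G$ to this ray, followed by a tail of the ray, would contradict Claim 2(a).

Next, by Claim 2(b), two nodes are adjacent in $U$ if and only if no third node separates them in $\Gamma$.

Finally, the link $L$ between adjacent nodes $u,w$ is thick if and only if $\Gamma$ has infinitely many independent $u$--$w$ paths. Indeed, suppose that such paths exist and $L$ is thin. As $L$ is finite, one of them, $Q$, has no inner vertex in $L$. By Claim 2(b), $Q$ avoids all branches at $u$ or $w$ that miss $L$. Extend $Q$ to a ray $R$ through such a branch at $w$. Let $P$ be a path from $u$ in $L-w$ through all $p$ clique vertices. Then $P$ and $R$ contradict $(\dagger)$.

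So $\Gamma$ and $u_0$ determine the tree $U$ and which of its edges carry thin links. Now $i\in A$ if and only if the ends of some thin link have distances $2i$ and $2i+1$ from $u_0$ in $U$. This proves Claim 3.

\smallskip
As $\Gamma$ has only countably many vertices, Claim 3 shows that $G_A\unlhd\Gamma$ for only countably many $A\subseteq\N$. By Claim 1, $\Gamma$ is not topological minor-universal among the $T$-free graphs.
\end{proof}

Theorems \ref{positive} and \ref{negative} are the two directions of Theorem \ref{star}.

\begin{thebibliography}{99}

\bibitem{cherlinshelah} G. Cherlin and S. Shelah, \emph{Universal graphs with a forbidden subtree}, J. Combin. Theory Ser. B \textbf{97} (2007), 293--333.

\bibitem{cherlintallgren} G. Cherlin and L. Tallgren, \emph{Universal graphs with a forbidden near-path or 2-bouquet}, J. Graph Theory \textbf{56} (2007), 41--63.

\bibitem{diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

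\bibitem{diestelkuhn} R. Diestel and D. K\"uhn, \emph{A universal planar graph under the minor relation}, J. Graph Theory \textbf{32} (1999), 191--206.

\bibitem{diracschuster} G. A. Dirac and S. Schuster, \emph{A theorem of Kuratowski}, Indag. Math. \textbf{16} (1954), 343--348.

\bibitem{huynh} T. Huynh, B. Mohar, R. \v{S}\'amal, C. Thomassen and D. R. Wood, \emph{Universality in minor-closed graph classes}, arXiv:2109.00327.

\bibitem{kmp} P. Komj\'ath, A. Mekler and J. Pach, \emph{Some universal graphs}, Israel J. Math. \textbf{64} (1988), 158--168.

\bibitem{krill} T. Krill, \emph{Universal graphs for the topological minor relation}, arXiv:2203.12643.

\bibitem{krillwheel} T. Krill, \emph{Universal graphs with forbidden wheel minors}, arXiv:2309.12473.

\bibitem{lehner} F. Lehner, \emph{Universal planar graphs for the topological minor relation}, arXiv:2203.03477.

\bibitem{pach} J. Pach, \emph{A problem of Ulam on planar graphs}, European J. Combin. \textbf{2} (1981), 357--361.

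\end{thebibliography}

\end{document}
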